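# Prescribed lengths of factorizations in additively free semidomains, and a proof of the Bi-UF conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Baeth, Chapman and Gotti that $\mathbb N_0$ is the only positive semiring with unique factorization both additively and multiplicatively. For finitely generated semidomains we prove much more: if the additive monoid is free and the semidomain is not $\mathbb N_0$, then every finite non-empty multiset of integers greater than $1$ is the multiset of factorization lengths of some element. Without finite generation, the multiplicative monoid can be half-factorial.

## 1. Introduction

In $\mathbb N_0$, an element decomposes uniquely both as a sum and as a product of irreducibles. The semiring $\mathbb N_0[x]$ has the first property but not the second, as Hashimoto and Nakayama [10] observed. Its arithmetic is studied in [2], and full and infinite elasticity is known for it and for related polynomial semirings [3, 7]. Baeth, Chapman and Gotti [1] conjectured that $\mathbb N_0$ is the only subsemiring of $\mathbb R_{\ge0}$ with both properties. This is the *Bi-UF Positive Conjecture*. Gotti, Graia, Han and Liang [6] recently treated quadratic monogenic semirings.

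We prove the conjecture for all semidomains: if both monoids are factorial, the semidomain is $\mathbb N_0$ or a unique factorization domain (Theorem 12 in section 5). We also show that in every finitely generated semidomain other than $\mathbb N_0$ with free additive monoid, the number of factorizations of an element and all their lengths can be prescribed (Theorem 10 in section 4). For instance, $\mathbb N_0[x]$ and $\mathbb N_0[\sqrt2]$ each contain an element with exactly three factorizations, of lengths $2$, $7$ and $7$. Theorem 13 shows that this requires some finiteness hypothesis.

The method comes from Frisch [5], who proved such a realization theorem for the ring $\mathrm{Int}(\mathbb Z)$; for Krull monoids there is the earlier result of Kainrath [12]. Frisch divides a product of polynomials by a prime that only certain subproducts can absorb. She then perturbs the polynomials into irreducible ones without changing which subproducts these are, so that factorizations correspond to minimal absorbing subproducts. Here a factor with one negative coordinate takes the place of the denominator. The perturbation is archimedean, and theorems of Hilbert and Hecke replace Eisenstein's criterion. A new difficulty is caused by units of the surrounding ring that are not units of the semiring.

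**Notation and Conventions.** A *semidomain* $S$ is a subset of an integral domain that contains $0$ and $1$ and is closed under addition and multiplication. It is a *positive semiring* if $S\subseteq\mathbb R_{\ge0}$. We write $R=S-S$ for the ring generated by $S$, and $S^\times$, $R^\times$ for the groups of multiplicative units. We put $\mathbb N=\{1,2,\dots\}$.

A *factorization* in $S$ is a product of irreducible elements of the monoid $S\setminus\{0\}$, and its *length* is the number of factors. Factorizations that differ only by order and by units of $S$ are *essentially the same*. Suppose that every non-unit of a cancellative commutative monoid is a product of irreducibles. The monoid is *factorial* if this product is always essentially unique, and *half-factorial* if its length is always unique.

We call $S$ *additively free* if $(S,+)$ is a free commutative monoid. For a positive semiring, this just says that $(S,+)$ is factorial.

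## 2. Review of coordinates in additively free semidomains

Throughout sections 2–4, $S$ is additively free with basis $B$. Then $B$ is a $\mathbb Z$-basis of $R$ and a $\mathbb Q$-basis of $R_{\mathbb Q}=R\otimes\mathbb Q$.

**Definition.** For $z=\sum_{b\in B}z(b)\,b\in R_{\mathbb Q}$, put
$$\operatorname{supp}z=\{b\mid z(b)\ne0\},\qquad \|z\|=\sum_{b\in B}|z(b)|.$$
We write $z\ge z'$ if $z(b)\ge z'(b)$ for all $b$, so that $S=\{z\in R\mid z\ge0\}$. For $A,A'\subseteq B$, let $A*A'$ be the union of the sets $\operatorname{supp}(cc')$ with $c\in A$, $c'\in A'$. Finite-dimensional subspaces of $R_{\mathbb Q}$ carry the topology given by $\|\cdot\|$.

**Remark 1.**

(i) $1\in B$. We write $z^\circ$ for the coordinate $z(1)$.

(ii) If $y,z\ge0$, then $\operatorname{supp}(yz)=\operatorname{supp}y*\operatorname{supp}z$ and $\|yz\|\ge\|y\|\,\|z\|$.

(iii) Multiplication by a unit of $S$ permutes $B$.

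(iv) For finite $A\subseteq B$ there is a constant $C$ with $\|yz\|\le C\|y\|\,\|z\|$ for all $y,z$ supported in $A$.

*Proof.* Ad (i). Otherwise $1$ is a sum of two non-zero elements of $S$. Multiplying by $b\in B$ shows the same for $b$, which is impossible.

Ad (ii). A product of two basis elements is a non-zero element of $S$, and no cancellation occurs in $yz$.

Ad (iii). For $u\in S^\times$ and $b\in B$ we have $1=\|u^{-1}ub\|\ge\|ub\|$, so $ub\in B$.

Part (iv) follows from bilinearity. ∎

**Definition.** Let $X\subseteq B$ be finite with $1\in X$, and put $X_j=\operatorname{supp}\big((\sum_{c\in X}c)^j\big)$. Thus $\{1\}=X_0\subseteq X=X_1\subseteq X_2\subseteq\cdots$ and $X_i*X_j=X_{i+j}$. The *level* of $c\in\bigcup_jX_j$ is the least $j$ with $c\in X_j$.

**Remark 2.** *If $c$ has level $j_1+\dots+j_k$, then $c\in\operatorname{supp}(c_1\cdots c_k)$ for some $c_i$ of level exactly $j_i$.*

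*Proof.* There are such elements $c_i$ in $X_{j_i}$. If one of them had level less than $j_i$, then $c$ would have smaller level too. ∎

## 3. Auxiliary lemmata

Let integers $w_i$, $i\in I$, be given, and put $w(J)=\sum_{i\in J}w_i$. We call $J\subseteq I$ *positive* if $w(J)>0$. A positive set is *indecomposable* if it is not a disjoint union of two positive sets. The weights in the first lemma are those of a threshold graph in the sense of Chvátal and Hammer [4].

**Lemma 3.** *Given $1\le m_1\le\dots\le m_n$, there are a finite set $I$ and integers $w_i$, $i\in I$, such that*

(i) *$w(J)\neq0$ for every non-empty $J\subseteq I$;*

(ii) *$I$ has exactly $n$ partitions into indecomposable sets, and these have $m_1+1,\dots,m_n+1$ blocks.*

*Proof.* Put $m=m_n$ and $T=2^{m+1}$. Let $I$ consist of symbols $0$, $c_1,\dots,c_{m-1}$ and $e_1,\dots,e_n$. Give $c_l$ the weight $2^l$ and $e_j$ the weight $T+1-2^{m_j}$, and choose $w_0$ so that $w(I)=T$. All weights other than $w_0$ are positive.

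The sets $K_j=\{c_1,\dots,c_{m_j-1},e_j\}$ are pairwise incomparable and have weight $T-1$. Suppose $K\subseteq I\setminus\{0\}$ lies in no $K_j$. Then $K$ contains two of the $e_j$, or it contains some $e_j$ together with a $c_l$, $l\ge m_j$. In both cases $w(K)>T$.

Hence, for every $K\subseteq I\setminus\{0\}$, the set $I\setminus K$ has non-zero weight, and it is positive exactly when $K$ lies in some $K_j$. This gives (i). It also shows that the indecomposable sets are the singletons in $I\setminus\{0\}$ and the sets $I\setminus K_j$. So each partition in (ii) consists of one set $I\setminus K_j$ and $m_j$ singletons. ∎

Next we realize such a pattern of weights by products. For a family $(u_i)$ we write $u_J=\prod_{i\in J}u_i$.

**Lemma 4.** *Let $X\subseteq B$ be finite with $1\in X$ and $|X|\ge2$, and let $V$ be the $\mathbb Q$-span of $X_3$. Let $(w_i)_{i\in I}$ be a finite family of integers satisfying Lemma 3 (i), and let $\delta>0$. Then there are non-empty open sets $U_i\subseteq V$ such that, for all choices $u_i\in U_i$ and all non-empty $J\subseteq I$,*
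$$\|u_J-1\|<\delta,\qquad\text{and}\qquad u_J\ge0\iff w(J)>0 .$$

*Proof.* Fix $x\in X\setminus\{1\}$, and let $a$ be the sum of the elements of $X_3\setminus\{1,x\}$. For small rational $\eta>0$ consider
$$u_i=1+\eta^2a+\eta^3w_i\,x .$$
Let $|J|=\ell$. Every product of $\ell$ elements of $V$ is supported in $X_{3\ell}$. We determine the signs of the coordinates of $u_J$ on this set as $\eta\to0$.

First, $u_J\to1$, so $u_J^\circ>0$. Next, $a(x)=0$, so
$$u_J(x)=w(J)\,\eta^3+O(\eta^4).$$

Now let $c\in X_{3\ell}\setminus\{1,x\}$ have level $j$, and put $k=\lceil j/3\rceil\le\ell$. We claim that $c\in\operatorname{supp}(a^k)$. This is clear if $j=1$. If $j\ge2$, then $j$ is a sum of $k$ numbers from $\{2,3\}$. All basis elements of level $2$ or $3$ occur in $a$, so the claim follows from Remark 2.

In the expansion of $u_J$, a term with fewer than $k$ non-constant factors is supported in $X_{3k-3}$, which does not contain $c$. A term with more than $k$ such factors is $O(\eta^{2k+1})$. So is a term with exactly $k$ of them if one is a multiple of $x$. Therefore
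$$u_J(c)=\binom{\ell}{k}\,(a^k)(c)\,\eta^{2k}+O(\eta^{2k+1}).$$

Fix $\eta$ so small that, for every non-empty $J$, we have $\|u_J-1\|<\delta$, the coordinate at $x$ has the sign of $w(J)$, and all other coordinates on $X_{3|J|}$ are strictly positive. These finitely many strict inequalities persist in a neighbourhood of $(u_i)_{i\in I}$ in $V^I$. ∎

To find prime elements in the sets $U_i$ we use two classical theorems.

* *Hilbert's irreducibility theorem* [14, Ch. 9]. An irreducible polynomial in several variables over $\mathbb Q(\nu)$ remains irreducible over $\mathbb Q$ for infinitely many specializations of $\nu$ to positive integers.

* *Hecke's equidistribution theorem* ([11]; see [13, Ch. XV]), of which we need the following consequence. Let $K$ be a number field and $\mathfrak f\ne0$ an ideal of $\mathcal O_K$. Let $\Omega\subseteq K\otimes\mathbb R$ be a non-empty open set that is stable under positive real scalars. Then infinitely many prime ideals of $\mathcal O_K$ have a generator in $\Omega\cap(1+\mathfrak f)$.

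**Lemma 5.** *Let $R$ be a finitely generated ring and $y\in R$ transcendental over $\mathbb Q$. For infinitely many $n\in\mathbb N$, the ring $R/(1+ny)$ is a domain of characteristic $0$.*

*Proof.* Let $F$ be the quotient field of $R$. Extend $y$ to a transcendence basis $y,t_1,\dots,t_d$ of $F$ inside $R$, and put $D=\mathbb Z[y,t]$. Choose $z\in R$, integral over $D$, with $F=\mathbb Q(y,t,z)$. Its minimal polynomial $P(y,t,Z)$ lies in $D[Z]$ and is monic in $Z$. Since $R$ is finitely generated, there is a non-zero $s\in D$ with
$$R[1/s]=D[z][1/s]\cong D[1/s][Z]/(P).$$

The $R$-module $R/sR$ has finitely many associated primes $\mathfrak p$. Let $Q$ be the product of the non-zero characteristics of the rings $R/\mathfrak p$. Apply Hilbert's theorem with $y=-1/(Q\nu)$. It gives infinitely many multiples $n$ of $Q$ for which $P(-1/n,t,Z)$ is irreducible over $\mathbb Q$.

After discarding finitely many $n$, we may assume that $s(-1/n,t)\ne0$ and that $v=1+ny$ lies in none of the $\mathfrak p$. Indeed, if $R/\mathfrak p$ has positive characteristic, then $v\equiv1 \pmod{\mathfrak p}$. If it has characteristic $0$, then $1+ny\in\mathfrak p$ for at most one $n$.

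So $v$ is a non-zero-divisor modulo $s$. It follows that $s$ is a non-zero-divisor modulo $v$: from $sr=vr'$ we get $r'\in sR$, and hence $r\in vR$. Thus $R/vR$ embeds in $R[1/s]/(v)$. The latter ring is the localization at $s(-1/n,t)$ of
$$\mathbb Z[1/n][t,Z]\big/\big(P(-1/n,t,Z)\big).$$
As $P$ is monic in $Z$, this is a subring of the field $\mathbb Q(t)[Z]/(P(-1/n,t,Z))$, and in this field $s(-1/n,t)\neq0$. ∎

**Lemma 6.** *Suppose the finite set $X\subseteq B$ contains $1$ and generates the ring $R$, and that $X=B$ if $B$ is finite. Let $V$ be the $\mathbb Q$-span of $X_3$. Then every non-empty open $U\subseteq V$ contains positive rational multiples of infinitely many pairwise non-associated prime elements of $R$.*

*Proof.* If $B$ is finite, then $R$ is an order in the number field $K=V$. Let $\mathfrak f$ be its conductor. By Hecke's theorem, infinitely many prime ideals of $\mathcal O_K$ have a generator $p\in1+\mathfrak f\subseteq R$ with a positive rational multiple in $U$. If $\alpha\in\mathcal O_K$ and $p\alpha\in R$, then $\alpha=p\alpha+(1-p)\alpha\in R$. So $pR=p\mathcal O_K\cap R$ is prime.

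If $B$ is infinite, then $X$ contains a transcendental element. The algebraic elements of $V$ therefore form a proper subspace, and some transcendental $y\in R$ has a positive rational multiple in $U$. Since $(1+ny)/n\to y$, the same is true of $1+ny$ for all large $n$. Infinitely many of these elements are prime by Lemma 5.

They are pairwise non-associated. Otherwise some $1+ny$ would divide $n'(1+ny)-n(1+n'y)=n'-n\neq0$, whereas $R/(1+ny)$ has characteristic $0$. ∎

The last two lemmata deal with the units of $R$.

**Lemma 7.** *Let $R$ be a finitely generated ring and $V$ a finite-dimensional subspace of $R_{\mathbb Q}$. The elements $z\in R_{\mathbb Q}$ with $zv\in V$ for some non-zero $v\in V$ span a finite-dimensional space.*

*Proof.* By Noether normalization, $R_{\mathbb Q}$ is finite over a polynomial ring $\mathbb Q[t_1,\dots,t_d]$, and we may assume $d\ge1$. Let $\omega_1,\dots,\omega_r$ be the extensions of the valuation $-\deg$ from $\mathbb Q(t)$ to the quotient field $F$ of $R$.

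Each $\omega_i$ is trivial on $\mathbb Q$, so elements with distinct values are linearly independent. Hence $\omega_i$ takes only finitely many values on $V\setminus\{0\}$. It follows that all $\omega_i(z)$ are bounded below, uniformly in the elements $z$ under consideration.

Let $\beta_1,\dots,\beta_s\in R_{\mathbb Q}$ be a basis of $F$ over $\mathbb Q(t)$. The traces $\operatorname{Tr}_{F/\mathbb Q(t)}(z\beta_j)$ lie in $\mathbb Q[t]$, and they have bounded degree by the preceding bound. The map $z\mapsto(\operatorname{Tr}(z\beta_j))_j$ is $\mathbb Q$-linear and injective, which proves the claim. ∎

**Lemma 8.** *Assume one of the following:*

(a) *$S$ is finitely generated as a semiring;*

(b) *$R^\times=\pm S^\times$.*

*For every finite $A\subseteq B$ with $1\in A$ there is $\delta>0$ with the following property. Let $g_0,h_0\in R_{\mathbb Q}$ be supported in $A$, with $\|g_0-1\|<\delta$ and $\|h_0-1\|<\delta$. If $\varepsilon\in R^\times$ satisfies $\varepsilon g_0\ge0$ and $\varepsilon^{-1}h_0\ge0$, then $\varepsilon\in S^\times$.*

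*Proof.* Put $g=\varepsilon g_0$, $h=\varepsilon^{-1}h_0$ and $f=gh=g_0h_0$. Then $f$ is supported in $A'=A*A$, and $\|f-1\|=O(\delta)$. We show that there is a constant $C$, depending only on $S$ and $A$, such that for small $\delta$
$$\|\varepsilon c\|\le C\|\varepsilon\|\quad\text{and}\quad\|\varepsilon^{-1}c\|\le C\|\varepsilon^{-1}\|\qquad\text{for all }c\in A.\tag{1}$$

This suffices. Indeed, (1) gives $\|g-\varepsilon\|\le C\delta\|\varepsilon\|$ and $\|h-\varepsilon^{-1}\|\le C\delta\|\varepsilon^{-1}\|$. By Remark 1 (ii),
$$(1-C\delta)^2\,\|\varepsilon\|\,\|\varepsilon^{-1}\|\le\|g\|\,\|h\|\le\|f\|=1+O(\delta).$$
For small $\delta$, the positive integers $\|\varepsilon\|$ and $\|\varepsilon^{-1}\|$ must both be $1$. So $\varepsilon$ and $\varepsilon^{-1}$ are basis elements up to sign. They lie within distance less than $1$ of $g\ge0$ and $h\ge0$, so both signs are positive.

Under (b), Remark 1 (iii) gives (1) with $C=1$. Now assume (a). Fix finitely many non-zero generators of $S$, and call their products *monomials*. Every element of $B$ is a sum of monomials and hence is itself a monomial.

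*Step 1. There is $\gamma>0$ such that every monomial $y\notin\mathbb N$ supported in $A'$ satisfies $y^\circ\le(1-\gamma)\|y\|$.*

Otherwise there are such monomials $y_n$ with $y_n^\circ>0$ and $e_n/\|y_n\|\to0$, where $e_n=\|y_n\|-y_n^\circ$. By Dickson's lemma, applied to the exponent vectors, we can pass to a subsequence with $y_n=y_1q_n$ and $q_n\in S$.

Choose $c\ne1$ in $\operatorname{supp}y_1$. Since $y_1\ge1+c$, we have $y_n\ge q_n$ and $y_n\ge q_n^\circ c$. Hence $q_n$ is supported in $A'$, and
$$\|q_n\|-q_n^\circ\le e_n,\qquad q_n^\circ\le e_n.$$
By Remark 1 (iv), $\|y_n\|=O(\|q_n\|)=O(e_n)$, a contradiction.

*Step 2. For small $\delta$, there are $b\in\operatorname{supp}g$ and $b'\in\operatorname{supp}h$ with $bb'=k\in\mathbb N$.*

The element $f$ is a positive linear combination of the products $bb'$ with $b\in\operatorname{supp}g$ and $b'\in\operatorname{supp}h$. These are monomials supported in $A'$. If none were in $\mathbb N$, Step 1 would give $f^\circ\le(1-\gamma)\|f\|$. This is false when $f$ is close to $1$.

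*Step 3. For $c\in B$ we have $bc=n_c\,c^*$ with $c^*\in B$. The map $c\mapsto c^*$ is injective, and $1\le n_c\le e(c)$ for a number $e(c)$ independent of $b$.*

Since $b'(bc)=kc$, multiplication by $b'$ sends every element of $\operatorname{supp}(bc)$ into $\mathbb Nc$. Multiplication by $b'$ is injective and linear, so this support is a single element $c^*$. The map $c\mapsto c^*$ is injective because multiplication by $b$ is.

The $\mathbb Z$-torsion ideal of the Noetherian ring $R/cR$ is annihilated by some $e(c)\in\mathbb N$. As $n_cc^*\in cR$, we have $e(c)c^*=cr$ for some $r\in R$. Multiplying by $n_c$ and cancelling $c$ gives $e(c)b=n_cr$. Comparing coordinates at $b$ shows that $n_c$ divides $e(c)$.

*Step 4. Proof of (1).*

Put $z=\varepsilon b'$. Then $zg_0=gb'$ is supported in $\operatorname{supp}(gh)\subseteq A'$. By Lemma 7, $z$ is supported in a finite set $A''$ that depends only on $S$ and $A$. We have $k\varepsilon=zb$. So, for $c\in A$, Step 3 and Remark 1 (iv) give
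$$k\|\varepsilon\|=\|zb\|\ge\|z\|,\qquad k\|\varepsilon c\|=\|(zc)b\|\le\Big(\max_{c'\in A''*A}e(c')\Big)\|zc\|\le C\|z\|.$$
This is the first half of (1). The second follows by exchanging $g$ and $h$. ∎

## 4. Constructing elements with prescribed sets of lengths

The mechanism is easiest to see in $\mathbb N_0[x]$. The following example uses the weights of Lemma 3 for $m_1=1$, $m_2=2$.

**Example 9.** *Let $p_w=23+wx+x^2+x^3$. Then $p_{-6}\,p_2\,p_5\,p_7$ has exactly two factorizations in $\mathbb N_0[x]$, of lengths $2$ and $3$.*

*Proof.* All complex roots of the four polynomials have modulus greater than $1$, and their constant term is prime. So they are irreducible in $\mathbb Z[x]$. The products $p_{-6}$, $p_{-6}p_2$ and $p_{-6}p_5$ have a negative coefficient at $x$, while
$$p_{-6}p_7=529+23x+4x^2+47x^3+2x^4+2x^5+x^6,$$
$$p_{-6}p_2p_5=12167+529x+851x^2+1573x^3+83x^4+107x^5+72x^6+4x^7+3x^8+x^9 .$$
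The factorizations are therefore $(p_{-6}p_2p_5)\cdot p_7$ and $(p_{-6}p_7)\cdot p_2\cdot p_5$. ∎

**Theorem 10.** *Let $S\ne\mathbb N_0$ be an additively free semidomain. Assume that $S$ is finitely generated as a semiring, or that $R$ is a finitely generated ring with $R^\times=\pm S^\times$. Then, for all integers $1\le m_1\le\dots\le m_n$, some element of $S$ has exactly $n$ essentially different factorizations, and their lengths are $m_1+1,\dots,m_n+1$.*

*Proof.* In both cases $R$ is a finitely generated ring. Choose $X$ as in Lemma 6. Since $S\neq\mathbb N_0$, we have $|X|\ge2$. We make the following choices in turn:

* $I$ and $(w_i)$ from Lemma 3;
* $\delta$ from Lemma 8, for $A=X_{3|I|}$;
* open sets $U_i$ from Lemma 4;
* pairwise non-associated prime elements $p_i$ of $R$ from Lemma 6, each having a positive rational multiple $u_i\in U_i$.

For non-empty $J\subseteq I$, Lemma 4 gives
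$$p_J\in S\iff J\text{ is positive}.\tag{2}$$
In particular $p_I\in S$. We show that $p_I$ is the required element.

Let $J$ be positive and suppose $p_J=gh$ with $g,h\in S$. Since the $p_i$ are prime in $R$, there are a decomposition $J=J'\sqcup J''$ and a unit $\varepsilon\in R^\times$ with
$$g=\varepsilon\,p_{J'},\qquad h=\varepsilon^{-1}p_{J''}.$$
Lemma 8, applied to $g_0=u_{J'}$ and $h_0=u_{J''}$, shows that $\varepsilon\in S^\times$. Hence $p_{J'}$ and $p_{J''}$ lie in $S$. By (2), each of $J',J''$ is empty or positive, and it is empty exactly when the corresponding factor is a unit of $S$. Conversely, every splitting of $J$ into two positive sets writes $p_J$ as a product of two non-units of $S$.

So $p_J$ is irreducible in $S$ if and only if $J$ is indecomposable. By induction on the number of factors, every factorization of $p_I$ is essentially the same as $\prod_{J\in\mathcal P}p_J$ for a partition $\mathcal P$ of $I$ into indecomposable sets.

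Different partitions give essentially different factorizations, because the $p_i$ are pairwise non-associated in $R$. Lemma 3 (ii) completes the proof. ∎

**Corollary.** *In each of the following, every finite non-empty multiset of integers greater than $1$ is the multiset of factorization lengths of some element:*

(i) *every semidomain whose additive monoid is free of finite rank at least $2$;*

(ii) *polynomial and Laurent polynomial semirings over $\mathbb N_0$ in one or more variables;*

(iii) *finite graphs under the Cartesian product;*

(iv) *finite-dimensional complex representations of a non-trivial compact connected Lie group under the tensor product.*

*Proof.* The semirings in (i) are finitely generated, as are those in (ii) with finitely many variables. Adding variables does not change the divisors of an element, up to units.

For (iii), connected graphs factor uniquely by the theorem of Sabidussi and Vizing (see [8]). So graphs form the semiring $\mathbb N_0[x_1,x_2,\dots]$, and (ii) applies.

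In (iv), the irreducible representations form an additive basis, and $R=\mathbb Z[\Lambda]^W$, where $\Lambda$ is the character group of a maximal torus and $W$ is the Weyl group. This is a finitely generated domain. Its units are the elements $\pm e^\lambda$ with $\lambda$ fixed by $W$, that is, the one-dimensional characters up to sign. So $R^\times=\pm S^\times$. ∎

Part (iv) contrasts with Rajan's theorem [15] that a tensor product of non-trivial *irreducible* representations of a simple Lie algebra determines its factors.

## 5. No unique factorization beyond $\mathbb N_0$

Theorem 10 settles the conjecture for finitely generated semidomains. In general we have no supply of prime elements. We can still construct an element with one negative coordinate, and let its own powers absorb the deficit. For polynomials with non-negative coefficients this phenomenon is familiar, cf. Handelman [9]. Levels make it available in every additively free semidomain.

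**Lemma 11.** *Let $S\neq\mathbb N_0$ be additively free. Then there is $z\in R\setminus S$ with $z^2,z^3\in S$, or else $B=\{1,x\}$ with $x^2\in\mathbb N$.*

*Proof.* Suppose first that, for some finite $X\subseteq B$ containing $1$, there is a basis element $b$ of level $2$. Let $a$ be the sum of all basis elements of level $0$, $1$, $3$ or $4$.

Each of $0,1,\dots,6$ is a sum of two of these four numbers. By Remark 2, $X_6\subseteq\operatorname{supp}(a^2)$. Both $ab$ and $b^3$ are supported in $X_6$, and $1\in\operatorname{supp}a$. Hence
$$\operatorname{supp}(ab)\subseteq\operatorname{supp}(a^2),\qquad \operatorname{supp}(a^2b)\cup\operatorname{supp}(b^3)\subseteq\operatorname{supp}(a^3).$$
For $M\in\mathbb N$, the element $z=Ma-b$ has $z(b)=-1$. When $M$ is large, both
$$z^2=(M^2a^2-2Mab)+b^2\quad\text{and}\quad z^3=(M^3a^3-3M^2a^2b-b^3)+3Mab^2$$
lie in $S$.

Now suppose that $X_2=X$ for every such $X$. Choose $x\in B\setminus\{1\}$. Then $x^2=\alpha x+\beta$ with $\alpha,\beta\in\mathbb N_0$, and $\beta\neq0$ because $x\notin\mathbb Z$. In particular, $\mathbb Q+\mathbb Qx$ is a field.

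A third basis element $y$ would satisfy $xy=\alpha'+\beta'x+\gamma'y$ with $\alpha',\beta',\gamma'\in\mathbb N_0$. Then $y=(\alpha'+\beta'x)/(x-\gamma')$ would lie in $\mathbb Q+\mathbb Qx$, which is impossible. So $B=\{1,x\}$.

If $\alpha=0$, we are in the exceptional case. If $\alpha\ge1$, both coordinates of $x^2$ and of $x^3$ are positive, and $z=Mx-1$ works for large $M$. ∎

**Theorem 12.** *If the monoids $(S,+)$ and $(S\setminus\{0\},\cdot)$ of a semidomain $S$ are both factorial, then $S=\mathbb N_0$ or $S$ is a unique factorization domain.*

*Proof.* A factorial monoid contains every element of its quotient group whose square it contains, as one sees from the exponents of the prime factors.

Suppose that $u$ and $-u$ lie in $S$ for some $u\ne0$. Then $-1=(-u)/u$ belongs to the quotient group of $S\setminus\{0\}$ and has square $1$. So $-1\in S$. Thus $S$ is a ring, and hence a unique factorization domain.

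Otherwise $(S,+)$ has no invertible element except $0$. Being factorial, it is free. Assume $S\ne\mathbb N_0$. An element $z$ as in Lemma 11 cannot exist, since $z=z^3/z^2$ would lie in the quotient group and hence in $S$. Therefore $B=\{1,x\}$ with $x^2=\beta\in\mathbb N$, and $\beta\ge2$ because $x\neq\pm1$. This quadratic case belongs to the setting of [6]; we give a direct argument.

Put $c=\beta+1$ and let $\ell$ be a prime number dividing $c^2-\beta=\beta^2+\beta+1$. Then $\ell\nmid\beta$. Suppose $\ell=(r+sx)(r'+s'x)$ in $S$. Then $rs'=r's=0$, so $s=s'=0$ or $r=r'=0$. The second possibility gives $\ell=ss'\beta$, which is impossible. Hence $\ell$ is irreducible in $S$. But
$$(c+x)\big((\ell-1)c+x\big)=\ell c^2-(c^2-\beta)+\ell c\,x\ \in\ \ell S,$$
while neither factor lies in $\ell S$. So $\ell$ is irreducible but not prime, a contradiction. ∎

**Corollary** (conjectured by Baeth, Chapman and Gotti [1])**.** *The only positive semiring whose additive and multiplicative monoids are both factorial is $\mathbb N_0$.*

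Finally, we show that multiplicative factoriality cannot be weakened to half-factoriality here. The half-factorial analogue of the conjecture was raised in [1], and we claim no priority for examples in which both monoids are merely half-factorial. The point of the next result is that the additive monoid can be free. The device of splitting elements by means of new variables is borrowed from Roitman [16].

**Theorem 13.** *There is an additively free positive semiring $S\neq\mathbb N_0$ whose multiplicative monoid is half-factorial.*

*Proof.* Let $x,t_1,t_2,\dots$ be algebraically independent positive reals. The ring $P=\mathbb Z[x,t_1^{\pm1},t_2^{\pm1},\dots]$ is a countable unique factorization domain. For $s\in P\setminus\{0\}$, let $\Omega(s)$ be the number of its prime factors, counted with multiplicity.

Call a positive semiring $S\subseteq P$ *admissible* if it is additively free, involves only finitely many $t_i$, and contains no unit of $P$ other than $1$. For example, $\mathbb N_0[x]$ is admissible.

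Let $S$ be admissible with basis $B$, and let $s\in S$ have $\Omega(s)\ge2$. Write $s=s's''$ with positive non-units $s',s''\in P$. Choose a variable $t$ among the $t_i$ that occurs in none of $S$, $s'$, $s''$, and put $u=s't$ and $v=s''t^{-1}$. Then $uv=s$, and comparison of degrees in $t$ gives
$$S[u,v]=S\ \oplus\ \bigoplus_{i\ge1}Su^i\ \oplus\ \bigoplus_{i\ge1}Sv^i .$$
So $S[u,v]$ is additively free, with a basis containing $B$. A unit of $P$ is homogeneous in $t$, and the summands $Su^i$ and $Sv^i$ contain no unit of $P$. Hence $S[u,v]$ is admissible.

List the non-zero elements of $P$ so that each occurs infinitely often, and start from $\mathbb N_0[x]$. Whenever the next element $s$ of the list lies in the current semiring and has $\Omega(s)\ge2$, perform the extension just described.

The union $S$ of this chain is an additively free positive semiring. Its only element with $\Omega=0$ is $1$, and each element with $\Omega\ge2$ is a product of two non-units of $S$. So the irreducibles of $S$ are exactly its elements with $\Omega=1$. Every non-zero $s\ne1$ therefore has a factorization, and all its factorizations have length $\Omega(s)$. ∎

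**Remark.** Theorem 13 shows that Theorem 10 fails if its finiteness hypotheses are omitted. We do not know whether finite generation of the ring $R$ alone is sufficient.
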